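\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\def\gG{\mathfrak G}
\def\ga{\mathfrak a}
\def\R{\mathbb R}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\oN{\otimes_N}
\def\on{\otimes_\nu}
\def\sN{*_N}
\def\hM{\widehat M}
\def\hD{\widehat\Delta}
\def\hJ{\widehat J}
\def\ha{\hat\alpha}
\def\hb{\hat\beta}
\def\Ad{\operatorname{Ad}}
\def\TT{\mathrm T}
\def\III{\mathrm{III}}
\def\II{\mathrm{II}}

\begin{document}

\title{Types of outer actions of measured quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Enock, each measured quantum groupoid has an outer action on some von Neumann algebra. We show that this algebra and the crossed product can always be taken of type $\III_1$. We give necessary and sufficient conditions for the existence of an outer action on a factor of type $\mathrm I$, $\II_1$, $\II_\infty$ or $\III_\lambda$ $(0<\lambda<1)$, or with a given invariant $\TT$. For the depth 2 inclusions of factors which produce a given measured quantum groupoid, we determine all the possible pairs of invariants $\TT$, and all the possible pairs of types among semi-finite and $\III_\lambda$ $(0<\lambda\le1)$.
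\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Measured quantum groupoids were defined by F. Lesieur \cite{L}, on the basis of J.-M. Vallin's Hopf-bimodules. They include locally compact quantum groups, measured groupoids and finite quantum groupoids. By work of M. Enock and Vallin (\cite{EV}, \cite{E1}), a depth 2 inclusion $M_0\subset M_1$ with suitable weights produces such an object, written $\gG(M_0\subset M_1)$. Their actions and crossed products are studied in \cite{E2} and \cite{E3}.

\subsection{}
S. Vaes \cite{V} proved that any locally compact quantum group acts strictly outerly on a factor of type $\III_1$. He also found, in terms of the scaling group, exactly when it does so on a factor of type $\II_1$, $\II_\infty$ or $\III_\lambda$, and on certain factors of type $\III_0$.

The main theorem of Enock's article (\cite{E4}, 5.5) says that any measured quantum groupoid has an outer action, and so comes from a depth 2 inclusion. It does not specify the type of the algebra. Chapter 6 of \cite{E4} discusses necessary conditions in the semi-finite case, assuming that there is an operator-valued weight onto the basis. Actions on semi-finite algebras were constructed for special classes, such as finite quantum groupoids \cite{D} and locally compact groupoids (\cite{E4}, 6.8). The algebras obtained there are hyperfinite, which ours are not.

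\subsection{}
Here we treat an arbitrary measured quantum groupoid $\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu)$, with scaling group $\tau$, and arbitrary outer actions. Suppose that $\gG$ is connected, which is necessary for an outer action on a factor. We prove (\ref{III1}, \ref{typeI}, \ref{main}) that $\gG$ acts outerly on a factor:
\begin{itemize}
\item of type $\III_1$, always;
\item of type $\III_\lambda$, $0<\lambda<1$, if and only if $\tau_{2\pi/\log\lambda}=\Ad u$ for a unitary $u\in M$ such that $\Gamma(u)=u\on u$;
\item of type $\II_\infty$, if and only if $\tau$ is implemented by a continuous one-parameter group of such unitaries;
\item of type $\II_1$, if and only if $\nu=\omega(h\,\cdot)$ for a faithful normal tracial state $\omega$ such that $\tau_t=\Ad\,\alpha(h^{it})\beta(h^{-it})$ for all $t$;
\item of type $\mathrm I$, if and only if $M$ is a type $\mathrm I$ factor and $\Gamma$ is surjective.
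\end{itemize}
We also find all the possible values of Connes' invariant $\TT$. Theorems \ref{III1} and \ref{main} include the non-connected case.

We then prescribe both algebras of the inclusion (\ref{pairs}, \ref{sfpairs}). As far as we know, this classification is new even for locally compact quantum groups.

Type $\III_0$ is settled only for flows of weights with pure point spectrum. We show in \ref{example} that the criterion obtained for these flows is false for the other ones, for which we do not have a criterion.

\subsection{}
The plan of chapters \ref{fock} to \ref{suff} is the one of \cite{V}. The use of a free product with a trivial action goes back to Y. Ueda \cite{U}. The Fock space algebras are D. Shlyakhtenko's \cite{Sh}, in the form given by R. Kumar and M. Wirth \cite{KW}, and the corepresentation on the relative Fock space comes from \cite{E4}.

We do not use chapters 5 and 6 of \cite{E4}, whose numbering we take from the arXiv text. The algebra of (\cite{E4}, 5.1) contains the projection onto the vacuum space, so its vacuum expectation is not faithful; we therefore prove the existence theorem from the beginning. Moreover, (\cite{E4}, 6.3) asserts that $\nu$ must be a trace in the semi-finite case, and example \ref{example} shows that this is not necessary.

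\subsection{}
Chapter \ref{pre} collects the results we quote. Chapter \ref{fock} constructs an action on an algebra of type $\III_1$. Necessary conditions are proved in chapter \ref{nec}, and their sufficiency in chapter \ref{suff}. Chapter \ref{incl} deals with inclusions.

\section{Preliminaries}\label{pre}

\subsection{Relative tensor products and fiber products (\cite{S}, \cite{T}, \cite{E2})}\label{rel}
All modules are normal and faithful. The relative tensor product $\cH\oN\cK$ of a right and a left $N$-module is built with the weight $\nu$. It is associative and functorial, with unit $L^2(N)$. The maps $x\mapsto x\oN1$ and $y\mapsto1\oN y$, defined on the commutants of $N$, are normal and injective, and their ranges are commutants of each other. If $k$ is a unitary of the centralizer of $\nu$, then $\xi k\otimes\eta=\xi\otimes k\eta$.

A unitary on a module will be said to have \emph{degree $t$} if it normalizes the given copy of $N$ and induces $\sigma_t^\nu$ on it. Two unitaries $x$, $y$ of the same degree define a unitary $x\on y:\xi\otimes\eta\mapsto x\xi\otimes y\eta$.

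The fiber product $P_1\sN P_2$ is the commutant of $(P_1'\oN1)\cup(1\oN P_2')$. If $\pi_1$, $\pi_2$ are normal homomorphisms which respect $N$, then $\pi_1*\pi_2$ is determined by
\[(\pi_1*\pi_2)(X)(S_1\oN S_2)=(S_1\oN S_2)X,\]
where $S_i$ runs over the operators such that $S_ix=\pi_i(x)S_i$ for all $x\in P_i$. In particular, if $x\in P_1$ and $y\in P_2$ are unitaries of the same degree, then $x\on y$ belongs to $P_1\sN P_2$ and is sent to $\pi_1(x)\on\pi_2(y)$.

\subsection{Measured quantum groupoids (\cite{L}; \cite{E2}, chapter 3)}\label{mqg}
We fix a measured quantum groupoid $\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu)$. Let $H$, $J$, $\Delta$ be the modular objects of $\Phi=\nu\circ\alpha^{-1}\circ T$, and put $\hb(n)=J\alpha(n^*)J$, $\ha(n)=J\beta(n^*)J$. The dual $\widehat\gG$ has algebra $\hM\subset B(H)$ and modular objects $\hJ$, $\hD$. We have $\hJ\alpha(n)\hJ=\beta(n^*)$, and
\[M\cap\hM=\alpha(N),\quad M\cap\hM'=\beta(N),\quad M'\cap\hM=\hb(N),\quad M'\cap\hM'=\ha(N).\]
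The opposite and the commutant of $\gG$ are written $\gG^o$ and $\gG^c$. The dual of $\widehat\gG^c$ is $\gG^o$. Up to the choice of $T'$, which plays no role here, $\gG^{oc}$ is isomorphic to $\gG$.

We regard $H$ as an $N$-bimodule through $(\alpha,\beta)$, and write $K$ for the same space with $(\alpha,\hb)$. Composing the pseudo-multiplicative unitary $W$ with the flip, we get a unitary bimodule map
\[V:H\oN K\to K\oN H,\qquad\text{with }\ \Gamma(x)=V^*(x\oN1)V\quad(x\in M).\]
The two legs of $W$ generate $M$ and $\hM$. So, for bimodule maps $z$ of $H$ and $y$ of $K$,
\begin{equation}\label{legs}
z\in M'\iff V(z\oN1)=(1\oN z)V,\qquad y\in\hM'\iff V(1\oN y)=(y\oN1)V.
\end{equation}
The pentagonal relation, in the form $(\Gamma*id)(W)=W_{13}W_{23}$, says that
\begin{equation}\label{pent}
(V\oN1)(1\oN V)(S\oN1)=(1\oN S)V
\end{equation}
for every $S:H\to H\oN H$ such that $Sx=\Gamma(x)S$ for all $x\in M$.

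The scaling group satisfies $\tau_t\alpha=\alpha\sigma^\nu_t$, $\tau_t\beta=\beta\sigma_t^\nu$, and $\tau_t=\Ad\hD^{it}$ on $M$. The managing operator $\mathsf P$ is such that $\mathsf P^{it}$ implements $\tau_t$, $\Delta^{it}\mathsf P^{-it}\in\hM'$, and $W$ commutes with $\mathsf P^{it}\otimes\mathsf P^{it}$. By \eqref{legs}, any unitary $Z$ which implements $\tau_t$ on $M$ therefore satisfies
\begin{equation}\label{scal}
V(Z\on\Delta^{it})=(\Delta^{it}\on Z)V,\qquad \Gamma\circ\tau_t=\Ad(Z\on Z)\circ\Gamma .
\end{equation}

Let $\cT_0$ be the $*$-algebra of the $\sigma^\Phi$-analytic $x\in M$ such that all $\sigma_z^\Phi(x)$ and their adjoints lie in $\mathfrak N_\Phi\cap\mathfrak N_T$ (\cite{E2}, 2.2.1), and let $\cT$ be the span of $\cT_0\cT_0$. For $x\in\cT_0$, the formula $L(x)\Lambda_\nu(n)=\Lambda_\Phi(x\alpha(n))$ defines a bounded right-linear map $L(x):L^2(N)\to K$, and $R(x)=JL(x)J_\nu$ is left-linear. The ranges of the $L(x)$, $x\in\cT$, are total, and so are those of the $R(x)$. The slices $c(x,y)=(L(x)^*\oN1)V(1\oN R(y))$ of $W$ satisfy (\cite{E2}, 3.6)
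\begin{equation}\label{slice}
c(x,y_1^*y_2)=(1\oN R(y_1))^*\,\Gamma(x^*)\,(1\oN R(y_2))\qquad(x,y_1,y_2\in\cT_0).
\end{equation}
Hence $c(x^*,y)=c(x,y^*)^*$ for $x,y\in\cT$. By \eqref{legs}, a bimodule map of $H$ which commutes with all $c(x,y)$, $x,y\in\cT$, belongs to $M'$.

\subsection{Actions and crossed products (\cite{E2}, \cite{E3})}\label{cross}
An action of $\gG$ on $A$ consists of a normal unital anti-embedding $b:N\to A$ and a normal embedding $\ga:A\to A\sN M$, such that $\ga(b(n))=1\oN\beta(n)$ and $(\ga*id)\ga=(id*\Gamma)\ga$. The invariant algebra $A^\ga$ consists of the $x\in A\cap b(N)'$ with $\ga(x)=x\oN1$. An automorphism $\Theta$ which fixes $b(N)$ pointwise \emph{commutes with $\ga$} if $\ga\Theta=(\Theta*id)\ga$.

The crossed product $A\rtimes\gG$ is generated by $\ga(A)$ and $1\oN\hM'$. It carries the dual action $\tilde\ga$ of $\widehat\gG^c$, whose invariant algebra is $\ga(A)$. Integration of $\tilde\ga$ gives an operator-valued weight $T_{\tilde\ga}$ onto $\ga(A)$. A normal semi-finite faithful weight $\psi$ on $A$ has a dual weight $\tilde\psi=\psi\circ\ga^{-1}\circ T_{\tilde\ga}$, whose modular objects $\tilde J$, $\tilde\Delta$ act on $L^2(A)\oN H$. We use the following facts, which hold for every action and every $\psi$ (\cite{E2}, chapters 9, 11 and 13; the last formula of (b) is in \cite{E3}, chapter 3).

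(a) We have $\sigma_t^{\tilde\psi}\ga=\ga\sigma_t^\psi$, and $T_{\tilde\ga}(1\oN y)=1\oN\widehat T^c(y)$ for positive $y\in\hM'$. Here $\widehat T^c$ is the left-invariant operator-valued weight from $\hM'$ onto $\beta(N)$. The modular group of $\nu\circ\beta^{-1}\circ\widehat T^c$ is $\Ad\hD^{-it}$.

(b) For $x\in A$, we have $\tilde J\ga(x)\tilde J=J_\psi xJ_\psi\oN1$. For $z\in M'$,
\[\tilde J(1\oN z)\tilde J=1\oN\hJ z\hJ,\qquad \tilde\Delta^{it}(1\oN z)\tilde\Delta^{-it}=1\oN\hD^{-it}z\hD^{it}.\]

(c) The action $\tilde\ga$ is implemented by a unitary whose first leg lies in $1\oN M'$. So, if a unitary $U$ on $L^2(A)\oN H$ normalizes $A\rtimes\gG$ and commutes with $1\oN M'$, then $\Ad U$ commutes with $\tilde\ga$.

(d) The algebra $(A\rtimes\gG)\rtimes\widehat\gG^c$ is isomorphic to $A\sN B(H)=(A'\oN1)'$. The isomorphism sends $\tilde\ga(X)$ to $X$, and the canonical copy of $z\in M'$ to $1\oN z$. The modular group of the bidual weight becomes $\Ad\tilde\Delta^{it}$.

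\subsection{Outer actions (\cite{E4}, chapter 3 and 4.4)}\label{outer}
An action is \emph{outer} if $\ga(A)'\cap(A\sN B(H))=1\oN M'$. This is equivalent to $\ga(A)'\cap(A\rtimes\gG)=1\oN\ha(N)$, and implies that $\tilde\ga$ is outer.

An action is \emph{faithful} if every $z\in\alpha(N)'$ such that $1\oN z$ commutes with $\ga(A)$ belongs to $M'$. It is \emph{minimal} if moreover $(A^\ga)'\cap A=b(N)$. Minimal actions are outer, and outer actions are faithful. In particular, the dual of an outer action is minimal.

For an outer action, $A$ is a factor if and only if $\gG$ is \emph{connected}, that is, $\beta(N)\cap Z(M)=\mathbb C$. Both $A$ and $A\rtimes\gG$ are factors if and only if $\gG$ is \emph{biconnected}, that is, $\gG$ and $\widehat\gG$ are connected.

For an outer action, $\ga(A)\subset A\rtimes\gG$ is a depth 2 inclusion which produces $\gG^{oc}\simeq\gG$. Conversely, if $\gG=\gG(M_0\subset M_1)$, then $\gG$ acts outerly on the algebra $M_4$ of the Jones tower, with crossed product $M_5$, and these algebras are Morita equivalent to $M_0$ and $M_1$. (For these two statements, algebras are taken $\sigma$-finite in \cite{E4}. All algebras constructed below have separable predual if $M$ has and the discrete groups used are countable.) So we may state results about inclusions in terms of outer actions.

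\subsection{Flows of weights (\cite{T}, chapter XII)}\label{flow}
The core of a von Neumann algebra $P$ is $c(P)=P\rtimes_\sigma\R$, and its flow of weights is the dual action on $Z(c(P))$. The group $\TT(P)$ of the $t$ such that $\sigma_t$ is inner is the set of frequencies of the unitary eigenvectors of this flow. We say that $P$ is of type $\III_1$ if the flow is trivial.

Let $\Sigma$ be a subgroup of $\R$. We say that a factor is \emph{of type $\III(\Sigma)$} if its flow of weights has pure point spectrum $\Sigma$. This means that the flow has an invariant normal state and is generated by unitary eigenvectors, whose frequencies form $\Sigma$. So $\III(\{0\})$ is $\III_1$, and $\III(\frac{2\pi}{\log\lambda}\mathbb Z)$ is $\III_\lambda$. Dense subgroups give factors of type $\III_0$.

\section{A minimal action on an algebra of type $\III_1$}\label{fock}

In this chapter we construct an action on a relative Fock space (\ref{action}). Its invariant algebra contains a factor $Q$ (\ref{Q}), which will control relative commutants in all later crossed products (\ref{relcomm}).

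\subsection{Fock spaces}\label{KW}
A Tomita correspondence over $(N,\nu)$ is an $N$-bimodule $\cK$, with an anti-unitary involution $I$ such that $I(m\xi n)=n^*(I\xi)m^*$, and a continuous unitary group $U_t$ which commutes with $I$ and has degree $t$ on both sides.

Let $\cF=L^2(N)\oplus\cK\oplus(\cK\oN\cK)\oplus\cdots$, and let $e$ be the projection onto $L^2(N)$. Put $\cU_t=\Delta_\nu^{it}\oplus U_t\oplus(U_t\on U_t)\oplus\cdots$. Let $\cJ$ be the involution which is $J_\nu$ on $L^2(N)$ and, on the other summands, reverses the order of the factors and applies $I$ to each. A right-linear map $\xi:L^2(N)\to\cK$, in particular a bounded vector, gives a creation operator $\ell(\xi)=\xi\oN1_\cF$. A left-linear map $\eta$ gives $r(\eta)=1_\cF\oN\eta$.

Let $C$ be the von Neumann algebra generated by the left action of $N$ and the operators $\ell(\xi)+\ell(IU_{-i/2}\xi)^*$, where $\xi$ is an entire vector for $U$ and all $U_z\xi$ are bounded on both sides. We use the following theorem (\cite{KW}, section 5, with zero twist; see also \cite{Sh}).

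{\it Compression by $e$ defines a faithful normal conditional expectation $E_C:C\to N$. The space $\cF$ is the GNS space of $\nu\circ E_C$, with modular conjugation $\cJ$ and modular unitaries $\cU_t$.}

\subsection{Notations}\label{notF}
We apply this to
\[\cK=K\oplus\big(L^2(N)\otimes\ell^2(\mathbb Q\times\mathbb N)\big).\]
On $K$ we take $I=J$ and $U_t=\Delta^{it}$. If $\iota_{\rho,k}:L^2(N)\to\cK$ $(\rho\in\mathbb Q$, $k\in\mathbb N)$ are the isometries onto the other summands, we take
\[I\iota_{\rho,k}=\iota_{-\rho,k}J_\nu,\qquad U_t\iota_{\rho,k}=e^{i\rho t}\iota_{\rho,k}\Delta_\nu^{it}.\]
Then $C$ contains the operators
\[s(x)=\ell(L(x))+\ell(L(x^*))^*\quad(x\in\cT),\qquad s_{\rho,k}=\ell(\iota_{\rho,k})+e^{\rho/2}\ell(\iota_{-\rho,k})^*.\]
With $N$, they generate a subalgebra $C_0$ which is invariant under $\Ad\cU_t$. By induction on the length of tensors, $C_0L^2(N)$ is total in $\cF$. Takesaki's theorem (\cite{T}, IX.4.2) then gives $C_0=C$.

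Put $A=C'=\cJ C\cJ$. It is generated by the right action $b(N)$ and the operators
\[d(y)=r(R(y))+r(R(y^*))^*\quad(y\in\cT),\qquad q_{\rho,k}=r(\iota_{-\rho,k})+e^{\rho/2}r(\iota_{\rho,k})^*.\]
Compression by $e$ defines a faithful normal conditional expectation $E:A\to b(N)$. The weight $\psi=\nu\circ b^{-1}\circ E$ has modular group $\sigma_t=\Ad\cU_{-t}$, and $\sigma_t(q_{\rho,k})=e^{i\rho t}q_{\rho,k}$. Let $Q$ be the von Neumann algebra generated by all the $q_{\rho,k}$, and $Q_0$ the one generated by the $q_{0,k}$.

Extend $V$ to a unitary $H\oN\cK\to\cK\oN H$ by $V(1\oN\iota_{\rho,k})=\iota_{\rho,k}\oN1$. Put $\cV_0=1_H$ and $\cV_{n+1}=(1_{\cK^{\otimes n}}\oN V)(\cV_n\oN1_\cK)$. The direct sum of the $\cV_n$ is a unitary bimodule map $\cV:H\oN\cF\to\cF\oN H$. For a left-linear operator $x$ on $\cF$, we put
\[\ga(x)=\cV(1_H\oN x)\cV^*.\]

\subsection{Proposition}\label{action}
{\it The pair $(b,\ga)$ is a faithful action of $\gG$ on $A$, and $Q\subset A^\ga$. If a unitary $Z$ implements $\tau_t$ on $M$, then}
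\begin{equation}\label{cov}
\ga\circ\Ad\cU_t=\Ad(\cU_t\on Z)\circ\ga .
\end{equation}

\begin{proof}
The map $\ga$ is a normal injective homomorphism, and $\ga(b(n))=1\oN\beta(n)$. The relation $V(z\oN1)=(1\oN z)V$ for $z\in M'$, the relation \eqref{pent}, and the first relation of \eqref{scal} hold trivially on the new summands of $\cK$. By induction on $n$ they pass to $\cV$, with $\cU_t$ in place of $\Delta^{it}$. The first one shows that $\ga(x)$ commutes with $1\oN M'$, and the third one gives \eqref{cov}.

We show that $\ga(A)$ commutes with $C\oN1$. It commutes with the left action of $N$. From the definition of $\cV$,
\[\ga(r(\eta))=1_\cF\oN\big(V(1_H\oN\eta)\big).\]
In particular $\ga(q_{\rho,k})=q_{\rho,k}\oN1$. The same formula shows that $\ga(r(\eta))$ commutes with $\ell(\xi)\oN1$. It also shows that $[\ell(\xi)^*\oN1,\ga(r(\eta))]$ vanishes on $\cK^{\otimes n}\oN H$ for $n\ge1$, and is equal to $(\xi^*\oN1)V(1\oN\eta)$ on $L^2(N)\oN H=H$. Therefore $\ga(d(y))$ commutes with $s_{\rho,k}\oN1$, and, by \ref{mqg},
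\[[s(x)\oN1,\ga(d(y))]=\big(c(x^*,y)-c(x,y^*)^*\big)(e\oN1)=0 .\]
So $\ga(A)\subset A\sN M$.

For $x\in A$, the operator $(\ga*id)\ga(x)$ is the conjugate of $1_H\oN1_H\oN x$ by $(\cV\oN1)(1\oN\cV)$. Relation \eqref{pent} for $\cV$ gives $(\ga*id)\ga(x)(1\oN S)=(1\oN S)\ga(x)$ for every $S$ as in \eqref{pent}. By \ref{rel}, $(\ga*id)\ga=(id*\Gamma)\ga$.

Finally, let $z\in\alpha(N)'$ be such that $1\oN z$ commutes with $\ga(A)$. Then $z$ commutes with $\beta(N)$. It also commutes with $c(x,y)$, which is the restriction of $(\ell(L(x))^*\oN1)\ga(d(y))$ to $L^2(N)\oN H$. Hence $z\in M'$.
\end{proof}

\subsection{Proposition}\label{Q}
{\it We have $Q_0'\cap A=Q'\cap A=b(N)$, and $Q$ is a factor. The action $(b,\ga)$ is minimal.}

\begin{proof}
Write $\ell_k=\ell(\iota_{0,k})$ and $r_k=r(\iota_{0,k})$. Each of these two sequences consists of isometries with orthogonal ranges, so $\ell_k^*$ and $r_k^*$ tend strongly to $0$. Let $x\in Q_0'\cap A$. It commutes with $s_{0,k}-q_{0,k}=\ell_k+\ell_k^*-r_k-r_k^*$, which vanishes on $L^2(N)$. So this operator annihilates $\zeta=(1-e)x\xi$ for any $\xi\in L^2(N)$, and $\|\ell_k\zeta-r_k\zeta\|\to0$. On the other hand, $r_k^*\ell_k\zeta=\ell_kr_k^*\zeta$ because $e\zeta=0$, so
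\[\|\ell_k\zeta-r_k\zeta\|^2=2\|\zeta\|^2-2\operatorname{Re}(r_k^*\zeta\,|\,\ell_k^*\zeta)\longrightarrow2\|\zeta\|^2 .\]
Thus $xe=exe=E(x)e$, and $x=E(x)$ since $E$ is faithful.

As $Q$ commutes with $b(N)$, the first assertion follows. The algebra $Q$ preserves the tensor product of $L^2(N)$ with the Fock space of $\ell^2(\mathbb Q\times\mathbb N)$, and acts there on the second factor only. Hence $E(Q)=\mathbb C$, and $Z(Q)\subset Q\cap b(N)=\mathbb C$. Minimality follows from \ref{action}.
\end{proof}

\subsection{Lemma}\label{relcomm}
{\it Call a von Neumann algebra $P\supset Q$ \emph{admissible} if $Q_0'\cap P=Q'\cap P$. Let $P$ be admissible.

(i) If a measured quantum groupoid acts on $P$, and $Q$ lies in the invariant algebra, then the crossed product is admissible.

(ii) Let $\Theta$ be an action on $P$ of a locally compact abelian group $G$. Let $j:G\to\R$ be a continuous homomorphism such that $\Theta_g=\sigma_{j(g)}$ on $Q$. Then $Q'\cap(P\rtimes G)\subset P\rtimes\ker j$.}

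\begin{proof}
(i) The crossed product commutes with $P'\oN1$, and $Q_0\vee P'=Q\vee P'$.

(ii) Realize $P\rtimes G$ in $P\otimes B(L^2(G))$ in the usual way. Then $q_{\rho,k}$ becomes $q_{\rho,k}\otimes m_\rho$, where $m_\rho$ is the multiplication by the character $e^{-i\rho j}$. Let $X\in P\rtimes G$ commute with these operators. Taking $\rho=0$, we see that $X$ commutes with $Q_0\otimes1$, hence with $Q\otimes1$. So $(q_{\rho,k}\otimes1)[X,1\otimes m_\rho]=0$, and the commutator lies in $(Q\otimes1)'$. As $Q$ is a factor, $X$ commutes with $1\otimes m_\rho$. The characters $e^{-i\rho j}$, $\rho\in\mathbb Q$, form a dense subgroup of $(\ker j)^\perp$. So $X$ is fixed by the dual action of $(\ker j)^\perp$, and belongs to $P\rtimes\ker j$.
\end{proof}

\subsection{Theorem}\label{III1}
{\it Any measured quantum groupoid $\gG$ has a minimal action on a von Neumann algebra $A$ such that both $A$ and $A\rtimes\gG$ are of type $\III_1$. They are both factors if and only if $\gG$ is biconnected.}

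\begin{proof}
Take the action of \ref{action}. Let $P$ be $A$ with the weight $\psi$, or $A\rtimes\gG$ with the weight $\tilde\psi$. It is admissible by \ref{Q} and \ref{relcomm}(i), and its modular group extends $\sigma$. By \ref{relcomm}(ii), $Z(c(P))\subset P$, so the flow of weights is trivial. The last assertion was recalled in \ref{outer}.
\end{proof}

\section{Outer actions and the scaling group}\label{nec}

We now associate to any outer action unitaries of $M$ which implement the scaling group (\ref{canon}). We compute them in the finite case (\ref{finite}), and we settle type $\mathrm I$ (\ref{typeI}).

\subsection{Definition}
A \emph{lift} of a subgroup $\Sigma\subset\R$, for $\gG$, is a homomorphism $t\mapsto u_t$ from $\Sigma$ to the unitary group of $M$ such that
\[\tau_t=\Ad u_t,\qquad\Gamma(u_t)=u_t\on u_t\qquad(t\in\Sigma).\]
By the first condition, $u_t$ has degree $t$ for $\alpha$ and for $\beta$, so the second one makes sense. We do not ask $u_t$ to commute with $\alpha(N)$ or $\beta(N)$. Continuity is assumed only when stated.

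\subsection{Lemma}\label{grouplike}
{\it Let $u$ be a homomorphism from $\Sigma$ to the unitary group of $M$ such that $\tau_t=\Ad u_t$.

(i) If $u$ is a lift, then each $u_t$ normalizes $\hM'$.

(ii) If each $u_t$ normalizes $\hM'$, there are unitaries $z_t\in\beta(N)\cap Z(M)$ such that $t\mapsto z_tu_t$ is a lift. This lift is continuous if $u$ is.}

\begin{proof}
For $y\in\hM'$, the operator $u_tyu_t^*$ is a bimodule map of $K$, and
\[\Ad\Gamma(u_t)(1\oN y)=V^*(u_tyu_t^*\oN1)V,\qquad\Ad(u_t\on u_t)(1\oN y)=1\oN u_tyu_t^* .\]
By \eqref{legs}, these are equal if and only if $u_tyu_t^*\in\hM'$. This gives (i).

Under the hypothesis of (ii), it shows that the unitary $X=\Gamma(u_t)(u_t\on u_t)^*\in M\sN M$ commutes with $1\oN\hM'$. Hence $X$ commutes with $1\oN(M'\vee\hM')=1\oN\alpha(N)'$, and $X=z_t\oN1$ for a unique unitary $z_t\in M\cap\beta(N)'$. By \eqref{scal}, $X$ commutes with $\Gamma(M)$. So $z_t$ commutes with $\alpha(N)$ and with the operators \eqref{slice}, and $z_t\in Z(M)$.

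We have obtained $\Gamma(u_t)=z_tu_t\on u_t$. It follows that $t\mapsto z_t$ is a homomorphism, continuous if $u$ is. Co-associativity gives $\Gamma(z_tu_t)\on u_t=z_tu_t\on z_tu_t\on u_t$, so $t\mapsto z_tu_t$ is a lift. Comparing the formulas for $\Gamma(u_t)$ and $\Gamma(z_tu_t)$, we get $\Gamma(z_t)=1\oN z_t$. By \eqref{legs}, $z_t\in M\cap\hM'=\beta(N)$.
\end{proof}

\subsection{Lemma}\label{inter}
{\it For any action, $(A\rtimes\gG)\cap(1\oN\alpha(N)')=1\oN\hM'$.}

\begin{proof}
Every $X\in A\rtimes\gG$ commutes with $1\oN\hb(N)$ and satisfies
\[(1\oN V)\,(\ga*id)(X)\,(1\oN V)^*=X\oN1 .\]
Indeed, this holds for $X\in\ga(A)$ by the definition of an action, and for $X\in1\oN\hM'$ by \eqref{legs}. For $X=1\oN y$ it reads $V(1\oN y)V^*=y\oN1$, so $y\in\hM'$.
\end{proof}

\subsection{Theorem}\label{canon}
{\it Let $(b,\ga)$ be any outer action of $\gG$ on a von Neumann algebra $A$. Then $\TT(A)$ has a lift. If $A$ is semi-finite, then $\R$ has a continuous lift.}

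\begin{proof}
Fix a normal semi-finite faithful weight $\psi$ on $A$. A unitary $w\in A$ such that $\sigma_t^\psi=\Ad w$ lies in the center of the centralizer of $\psi$. So the pairs $(t,w)$ form an abelian extension of $\TT(A)$ by the unitary group of $Z(A)$, which is divisible. We may therefore choose a homomorphism $t\mapsto w_t$ with $\sigma_t^\psi=\Ad w_t$. If $A$ is semi-finite, we take a trace $\psi$ and $w_t=1$.

The unitary $\tilde\Delta^{it}\ga(w_t^*)\tilde J\ga(w_t^*)\tilde J$ commutes with $\ga(A)$ and with $\tilde J$, hence with $A'\oN1$. By outerness, there is $v_t\in M'$ such that
\begin{equation}\label{vt}
\tilde\Delta^{it}=(1\oN v_t)\,\ga(w_t)\,\tilde J\ga(w_t)\tilde J .
\end{equation}
The map $t\mapsto v_t$ is a homomorphism. The unitary $1\oN v_t$ commutes with $\tilde J$ and $\tilde\Delta$, and acts on $1\oN M'$ as $\tilde\Delta^{it}$ does. By \ref{cross}(b), $v_t$ commutes with $\hJ$ and $\hD$, and $v_t\hD^{it}$ commutes with $M'$. So $t\mapsto v_t\hD^{it}$ is a homomorphism into the unitary group of $M$ which implements $\tau$. Moreover $1\oN v_t$ normalizes $A\rtimes\gG$, so $v_t$ normalizes $\hM'$ by \ref{inter}. We conclude with \ref{grouplike}(ii).
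\end{proof}

If $\gG$ is connected, the lift obtained differs from $v_t\hD^{it}$ only by scalars.

\subsection{Proposition}\label{finite}
{\it Let $(b,\ga)$ be an outer action on an algebra $A$ with a faithful normal tracial state $\theta$. Put $\omega=\theta\circ b$, and write $\nu=\omega(h\,\cdot)$. Then $\tau_t=\Ad\,\alpha(h^{it})\beta(h^{-it})$ for all $t\in\R$.}

\begin{proof}
Use \eqref{vt} with $\psi=\theta$ and $w_t=1$, and put $u_t=v_t\hD^{it}\in M$. The modular group $\Ad(1\oN v_t)$ of $\tilde\theta$ preserves $1\oN\hM'$. By \ref{cross}(a), the restriction of $\tilde\theta$ to this algebra is the semi-finite weight $\omega\circ\beta^{-1}\circ\widehat T^c$. So $\Ad v_t$ is the modular group of that weight, that is,
\[\Ad v_t=\Ad\big(\beta(h^{-it})\hD^{-it}\big)\quad\text{on }\hM'.\]
Since $\hD$ commutes with $\beta(h^{it})$, we get $\beta(h^{it})u_t\in M\cap\hM=\alpha(N)$. Hence $u_t=k_t\alpha(z_t)$, where $k_t=\alpha(h^{it})\beta(h^{-it})$ and $z_t$ is a unitary of $N$.

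Both $u_t$ and $k_t$ commute with $\hJ$, so $\alpha(z_t)=\beta(z_t^*)$. In particular $z_t$ is central in $N$, and $t\mapsto z_t$ is a homomorphism. Applying $\Gamma$, we get
\[\alpha(z_t)\oN1=1\oN\beta(z_t^*)=1\oN\alpha(z_t)=\beta(z_t)\oN1 .\]
So $z_t=z_t^*$, and $z_{2t}=1$ for all $t$. Thus $u_t=k_t$.
\end{proof}

\subsection{Proposition}\label{typeI}
{\it There is an outer action of $\gG$ on a type $\mathrm I$ factor if and only if $M$ is a type $\mathrm I$ factor and $\Gamma(M)=M\sN M$.}

\begin{proof}
For $A=B(\cH)$, outerness says that $\ga(A)'=1\oN M'$ on $\cH\oN H$. So $M$ is a type $\mathrm I$ factor, and $\ga(A)=A\sN M$. Then $(id*\Gamma)\ga(A)=(\ga*id)\ga(A)=A\sN M\sN M$, whose commutant is $1\oN(M\sN M)'$. This commutant contains $1\oN\Gamma(M)'$, so $\Gamma$ is surjective.

Conversely, if $M$ is a type $\mathrm I$ factor and $\Gamma$ is surjective, then $\Gamma(M)'$ is the tensor product of the commuting type $\mathrm I$ factors $M'\oN1$ and $1\oN M'$. Its intersection with $(M'\oN1)'$ is $1\oN M'$. So the action $(\beta,\Gamma)$ on $M$ is outer.
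\end{proof}

\section{Outer actions on algebras of a given type}\label{suff}

We prove that the conditions of \ref{canon} and \ref{finite} are sufficient (\ref{main}), by extending the action of chapter \ref{fock} to crossed products by the modular group. Here $\Sigma$ is either a subgroup of $\R$ with the discrete topology, or $\R$ with its usual topology. The canonical unitaries of a crossed product by a group are written $\lambda(g)$.

\subsection{Lemma}\label{extend}
{\it Let $(b,\ga)$ be a minimal action of $\gG$ on an admissible algebra $P\subset B(\cH)$, with $Q\subset P^\ga$. Let $Y$ be a continuous unitary representation of $\Sigma$ on $\cH$ which normalizes $P$, with $\Ad Y_g=\sigma_g$ on $Q$. Let $f$ be a continuous unitary representation of $\Sigma$ in $M$. Suppose that $Y_g$ (for $b$) and $f_g$ (for $\alpha$ and $\beta$) have the same degree, and that
\[\Gamma(f_g)=f_g\on f_g,\qquad\ga\circ\Ad Y_g=\Ad(Y_g\on f_g)\circ\ga .\]
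Then $\ga$ extends to a minimal action on $P\rtimes\Sigma$ such that $\ga(\lambda(g))=\lambda(g)\on f_g$.}

\begin{proof}
The tensor product of a faithful covariant representation with the regular representation $\lambda_g$ generates a copy of the crossed product. So we may realize $P\rtimes\Sigma$ on $\cH\otimes L^2(\Sigma)$, with generators $x\otimes1$ and $\lambda(g)=Y_g\otimes\lambda_g$. For the same reason, there is a normal injective homomorphism which sends these generators to $\ga(x)\otimes1$ and $(Y_g\on f_g)\otimes\lambda_g=\lambda(g)\on f_g$. By \ref{rel}, its range lies in $(P\rtimes\Sigma)\sN M$, and both $(\ga*id)\ga$ and $(id*\Gamma)\ga$ send $\lambda(g)$ to $\lambda(g)\on f_g\on f_g$. So it is an action.

It is faithful, because its restriction to $P$ is. An element of $P\rtimes\Sigma$ which commutes with $P^\ga$ lies in $P$ by \ref{relcomm}(ii), hence in $b(N)$.
\end{proof}

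\subsection{Theorem}\label{main}
{\it Let $\gG$ be any measured quantum groupoid.

(i) For a subgroup $\Sigma\subset\R$, the following are equivalent:
\begin{itemize}
\item $\gG$ has an outer action on an algebra $B$ with $\Sigma\subset\TT(B)$;
\item $\Sigma$ has a lift;
\item $\gG$ has a minimal action on an algebra $B$ with $\TT(B)=\Sigma$.
\end{itemize}
If $\gG$ is connected, $B$ can then be taken to be a factor of type $\III(\Sigma)$.

(ii) $\gG$ has an outer action on a semi-finite algebra if and only if $\R$ has a continuous lift. It has then a minimal action on an algebra of type $\II_\infty$.

(iii) $\gG$ has an outer action on an algebra with a faithful normal tracial state if and only if $\nu=\omega(h\,\cdot)$ for a faithful normal tracial state $\omega$ on $N$ such that $\tau_t=\Ad\,\alpha(h^{it})\beta(h^{-it})$ for all $t$. It has then a minimal action on an algebra of type $\II_1$.

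The algebras in (ii) and (iii) are factors when $\gG$ is connected.}

\begin{proof}
Necessity was proved in \ref{canon} and \ref{finite}, and the last assertion follows from \ref{outer}. Let $u$ be a lift of $\Sigma$, continuous for the topology of $\Sigma$, and let $A$ be the algebra of \ref{notF}. By \eqref{cov}, Lemma \ref{extend} applies with $Y_t=\cU_{-t}$ and $f_t=u_{-t}$. We get a minimal action on $B=A\rtimes_\sigma\Sigma$, with
\begin{equation}\label{ext}
\ga(\lambda(t))=\lambda(t)\on u_{-t}.
\end{equation}

(i) Let $\Sigma$ be discrete. Then $c(B)=A\rtimes(\Sigma\times\R)$ is the tensor product of $c(A)$ with the group algebra $L(\Sigma)$ generated by the unitaries $\lambda(-t,t)$. By \ref{III1}, its center is $Z(A)\otimes L(\Sigma)$. The flow of weights is trivial on $Z(A)$, and $\lambda(-t,t)$ is an eigenvector of frequency $t$. This proves (i).

(ii) If $\Sigma=\R$ with its usual topology, $B$ is the core of an algebra of type $\III$, so it is of type $\II_\infty$.

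(iii) Put $u_t=\alpha(h^{it})\beta(h^{-it})$. As $h^{it}$ is in the centralizer of $\nu$, we have $\beta(h^{-it})\on\alpha(h^{it})=1$. So $u_t\on u_t=\alpha(h^{it})\oN\beta(h^{-it})=\Gamma(u_t)$, and $u$ is a continuous lift. Take $B=c(A)$ as in (ii).

The unitaries $\mu_t=b(h^{-it})\lambda(t)$ are the canonical generators of the core for the state $\psi_0=\omega\circ b^{-1}\circ E$. They commute with $b(N)$, and by \eqref{ext}
\[\ga(\mu_t)=(1\oN\beta(h^{-it}))(\lambda(t)\on u_{-t})=\lambda(t)\on\alpha(h^{-it})=\mu_t\oN1 .\]
Write $\mu_t=k^{it}$, and let $p\in B^\ga$ be the spectral projection of $k$ for $(1,\infty)$. The canonical trace of the core, suitably normalized, satisfies $\operatorname{Tr}(pxp)=\psi_0(x)$ for $x\in A$. Hence $pBp$ is of type $\II_1$, with a faithful normal tracial state, and $n\mapsto b(n)p$ is injective. As $\ga(p)=p\oN1$, the action restricts to $pBp$. We have
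\[(pB^\ga p)'\cap pBp=((B^\ga)'\cap B)p=b(N)p .\]
The central support of $p$ in $B^\ga$ lies in $b(N)$, so it is equal to $1$. Therefore $pBp$ and $B^\ga$ generate $B$. As $\ga(B^\ga)$ commutes with $1\oN\alpha(N)'$, the restricted action is still faithful. So it is minimal.
\end{proof}

A lift of $t_0\mathbb Z$ is given by the single unitary $u_{t_0}$. So (i) contains the criterion for type $\III_\lambda$ stated in the introduction.

\section{Depth 2 inclusions of factors of given types}\label{incl}

In \ref{tower} to \ref{sfpairs}, $\gG$ is biconnected. We prescribe the factor and its crossed product at the same time. We then give an example which shows the limits of these results (\ref{example}).

\subsection{Notations}\label{tower}
An outer action on $M_0$ gives a tower of factors
\[M_0\subset M_1=M_0\rtimes\gG\subset M_2=M_1\rtimes\widehat\gG^c\subset M_3=M_2\rtimes\gG^{oc}.\]
Let $\psi_0,\dots,\psi_3$ be a weight on $M_0$ and its successive dual weights, with modular operators $\Delta_i$. Their modular groups extend one another, and are all written $\sigma$.

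By \ref{cross}(d), $M_2$ acts on $L^2(M_1)$ as the commutant of the right action of $M_0$, and $\sigma_t=\Ad\Delta_1^{it}$ on $M_2$. In particular $\TT(M_2)=\TT(M_0)$. Likewise $M_3=(M_1'\otimes_{N^o}1)'$ acts on $L^2(M_2)=L^2(M_1)\otimes_{N^o}H$, and $\sigma_t=\Ad\Delta_2^{it}$ on $M_3$.

On this last space, $M_2$ is generated by $M_1$ and $1\otimes M'$, and $M_3$ by $M_2$ and $1\otimes\hM$. We identify $z$ with $1\otimes z$ for $z\in M'\vee\hM$. By outerness,
\begin{gather*}
M_0'\cap M_2=M',\qquad M_1'\cap M_3=\hM,\\
M_0'\cap M_1=\ha(N),\qquad M_1'\cap M_2=\hb(N),\qquad M_2'\cap M_3=\alpha(N).
\end{gather*}

\subsection{Definition}\label{compat}
Let $\nabla$ be the modular operator of the left-invariant weight of $\gG^o$; it is to $\widehat\gG^c$ what $\hD$ is to $\gG$. Let $u$ be a lift of $\Sigma_0$ for $\gG$, and $\hat u$ a lift of $\Sigma_1$ for $\widehat\gG^c$. Put
\[v_t=u_t\hD^{-it}\in M'\quad(t\in\Sigma_0),\qquad\hat v_s=\hat u_s\nabla^{-is}\in\hM\quad(s\in\Sigma_1).\]
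The letters $c$, $m$, $n$ will denote unitaries of $\ha(N)$, $\hb(N)$, $\alpha(N)$ respectively. The two lifts are \emph{compatible} if:

(a) each $v_t$ commutes with $\hD$, each $\hat v_s$ commutes with $\nabla$, and $v_t\hat v_s=\hat v_sv_t$;

(b) for each $t\in\Sigma_0\cap\Sigma_1$, there are $c,m,n$ such that $v_t=cm$ and $\hat v_t=mn$;

(c) if $v_t$ is of the form $cm$, then $t\in\Sigma_1$; if $\hat v_s$ is of the form $mn$, then $s\in\Sigma_0$.

For a locally compact quantum group, (b) and (c) say that $v$ and $\hat v$ take scalar values exactly on $\Sigma_0\cap\Sigma_1$.

\subsection{Theorem}\label{pairs}
{\it Let $\gG$ be biconnected, and let $\Sigma_0$, $\Sigma_1$ be subgroups of $\R$. The following are equivalent:

(i) $\gG$ has an outer action on a factor $B$ with $\TT(B)=\Sigma_0$ and $\TT(B\rtimes\gG)=\Sigma_1$;

(ii) $\Sigma_0$ and $\Sigma_1$ have compatible lifts;

(iii) $\gG$ has a minimal action on a factor of type $\III(\Sigma_0)$ whose crossed product is a factor of type $\III(\Sigma_1)$.}

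\begin{proof}
Clearly (iii) implies (i).

Suppose (i), and build the tower on $M_0=B$. Apply \ref{canon} to the action and to its dual. This gives lifts for which $v_t$ and $\hat v_s$ are, up to scalars, the unitaries of \eqref{vt}. So they commute with $\hD$ and $\nabla$ respectively, and
\[\sigma_t=\Ad(w_tv_t)\ \text{ on }M_2\quad(t\in\Sigma_0),\qquad\sigma_s=\Ad(y_s\hat v_s)\ \text{ on }M_3\quad(s\in\Sigma_1).\]
Here $w_t\in M_0$ and $y_s\in M_1$, and all four unitaries are fixed by $\sigma$.

From $\sigma_s(w_t)=w_t$, we see that $y_s$ commutes with $w_t$. From $\sigma_t(y_s)=y_s$, it then commutes with $v_t$. Finally $\sigma_s(v_t)=v_t$ shows that $\hat v_s$ commutes with $v_t$. This is (a). For $t\in\Sigma_0\cap\Sigma_1$, compare the two formulas on $M_0$, $M_1$ and $M_2$ in turn. We obtain $c=w_t^*y_t\in M_0'\cap M_1$, then $m=c^*v_t\in M_1'\cap M_2$, and then $n=m^*\hat v_t\in M_2'\cap M_3$. This is (b). If $v_t=cm$, then $\sigma_t=\Ad(w_tc)$ on $M_1$, so $t\in\Sigma_1$. If $\hat v_s=mn$, then $\sigma_s=\Ad(y_sm)$ on $M_2$, so $s\in\TT(M_2)=\Sigma_0$. This is (c).

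Suppose now (ii). Build the tower on the algebra $M_0=A$ and the weight $\psi$ of \ref{notF}. All $M_i$ are admissible, by \ref{relcomm}(i). We shall take the crossed product of $M_2\subset M_3$ by the discrete group $\Sigma=\Sigma_0+\Sigma_1$.

\emph{Step 1: two commuting actions.} By (a) and \ref{cross}(b), $v$ and $\hat v$ are representations, fixed by $\sigma$. By \ref{grouplike}(i), $v_t$ normalizes $M_1$ and $\hat v_s$ normalizes $M_2$.

The unitary $Y_t=\Delta_1^{it}v_t^*$ on $L^2(M_1)$ normalizes $M_1$ and commutes with $M'$. By \ref{cross}(c), the unitary $Y_t\otimes_{N^o}1$ on $L^2(M_2)$ acts on $M_1$ and on $M'$ as $Y_t$ does. We define automorphisms of $M_3$ by
\[\Theta_t=\Ad(Y_t\otimes_{N^o}1)\quad(t\in\Sigma_0),\qquad\Theta'_s=\Ad(\Delta_2^{is}\hat v_s^*)\quad(s\in\Sigma_1).\]
Thus $\Theta_t=\sigma_t\circ\Ad v_t^*$ on $M_2$, and $\Theta_t$ is trivial on $M'$, while $\Theta'_s=\sigma_s\circ\Ad\hat v_s^*$ on $M_3$.

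All these automorphisms preserve $M_1$ and $M_2$, and are trivial on $\hM$. They are therefore determined by their restrictions to $M_2$. They commute with the dual action on $M_2$, by \ref{cross}(c), and with the dual action on $M_3$, as one sees on generators. So they commute with the operator-valued weights $M_3\to M_2\to M_1$. Since $\Theta_t$ preserves $\psi_2$ and $\Theta'_s$ preserves $\psi_1$, they all preserve $\psi_2$ and $\psi_3$. Finally, $\Theta'_s$ commutes with $\sigma_t$ and fixes $v_t$, so it commutes with $\Theta_t$.

\emph{Step 2: an action of $\Sigma$.} Let $t\in\Sigma_0\cap\Sigma_1$. With $c,m,n$ as in (b), we have $\Theta'_t=\Theta_t\circ\Ad c$ on $M_2$, hence on $M_3$. This relation determines $c$ up to a scalar. The unitary $c\in M'$ is fixed by the action $\Theta$. It is fixed by the action $\Theta'$, because $c=v_tm^*$ and $m\in\hM$. It is fixed by $\sigma$, because $\Ad c$ preserves $\psi_2$.

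In particular, the unitaries $c$ obtained for the various $t$ commute. They generate an abelian von Neumann algebra $D\subset\ha(N)$, pointwise fixed by $\Theta$, $\Theta'$ and $\sigma$. As the circle group is divisible, we can choose them so that $t\mapsto c_t$ is a homomorphism. As the unitary group of $D$ is divisible, this homomorphism extends to $\Sigma_1$. The formula
\[\Theta_{t+s}=\Theta_t\circ\Theta'_s\circ\Ad c_s^*\qquad(t\in\Sigma_0,\ s\in\Sigma_1)\]
then defines an action of $\Sigma$ on $M_3$. It is trivial on $\hM$, preserves $M_2$, $\psi_2$ and $\psi_3$, and commutes with the action of $\gG^{oc}$ on $M_2$. Moreover $\Theta_g=\sigma_g$ on $M_0\supset Q$.

The action of $\gG^{oc}\simeq\gG$ on $M_2$ is minimal (\ref{outer}). Apply \ref{extend}, with the standard implementation of $\Theta$ and $f=1$. We get a minimal action on $M_2\rtimes\Sigma$ for which the $\lambda(g)$ are invariant. Its crossed product is generated by $M_2$, $\hM$ and the $\lambda(g)$, which commute with $\hM$. In the realization used in \ref{extend}, this algebra is $M_3\rtimes\Sigma$. Both algebras are factors, by \ref{outer}.

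\emph{Step 3: the flows of weights.} Let $i=2$ or $3$, and put $\kappa_g=\Theta_g^{-1}\sigma_g$. The core of $M_i\rtimes\Sigma$ is $M_i\rtimes(\Sigma\times\R)$. By \ref{relcomm}(ii), its center lies in $M_i\rtimes_\kappa\Sigma$, which is generated by $M_i$ and the $\lambda(-g,g)$.

An element with Fourier series $\sum_gx_g\lambda(-g,g)$ is central if and only if each $x_g$ is fixed by $\Theta$ and $\sigma$, and satisfies $x_g\kappa_g(x)=xx_g$ for all $x\in M_i$. Such an $x_g$ is a scalar multiple of a unitary. The term of index $g$ is an eigenvector of frequency $g$, and the coefficient $x_0$ defines an invariant normal state on the center. So $M_i\rtimes\Sigma$ is of type $\III(\Sigma^{(i)})$, where
\[\Sigma^{(i)}=\{g\in\Sigma:\ \kappa_g|_{M_i}\text{ is implemented by a $\Theta$-invariant unitary of }M_i\}.\]
(Such a unitary is also $\sigma$-invariant, because $\kappa_g$ preserves $\psi_i$.)

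For $t\in\Sigma_0$, we have $\kappa_t=\Ad v_t$ on $M_2$. In particular $v_t$ commutes with $D$, so it is $\Theta$-invariant. For $s\in\Sigma_1$, we have $\kappa_s=\Ad(c_s\hat v_s)$ on $M_3$, and $c_s\hat v_s$ is $\Theta$-invariant. Hence $\Sigma_0\subset\Sigma^{(2)}$ and $\Sigma_1\subset\Sigma^{(3)}$. As $\Sigma=\Sigma_0+\Sigma_1$, it remains to show that $\Sigma_1\cap\Sigma^{(2)}\subset\Sigma_0$ and $\Sigma_0\cap\Sigma^{(3)}\subset\Sigma_1$.

If $s\in\Sigma_1\cap\Sigma^{(2)}$, then $\Ad\hat v_s$ is inner on $M_2$ and trivial on $M_1$. So $\hat v_s=mn$ with $m\in M_1'\cap M_2$ and $n\in M_2'\cap M_3$, and $s\in\Sigma_0$ by (c).

If $t\in\Sigma_0\cap\Sigma^{(3)}$, the unitary $(Y_t\otimes_{N^o}1)^*\Delta_2^{it}$ induces an inner automorphism of $M_3$, hence also of $M_3'=M_1'\otimes_{N^o}1$. By \ref{cross}(b), it acts on $M_1'$ as $Y_t^*\Delta_1^{it}=v_t$ does. So $\Ad v_t$ is inner on $M_1'$, hence on $M_1$, and it is trivial on $M_0$. Thus $v_t=cm$ with $c\in M_0'\cap M_1$ and $m\in M_1'\cap M_2$, and $t\in\Sigma_1$ by (c).
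\end{proof}

\subsection{Theorem}\label{sfpairs}
{\it Let $\gG$ be biconnected. For a continuous lift $u$ of $\R$, let $\R$ act on $\hM'$, and on its subalgebra $\ha(N)$, by $\Ad(u_t\hD^{-it})$. Let $F_u$ be the restriction of the dual action to
\[Z(\hM'\rtimes\R)\cap(\ha(N)\rtimes\R).\]
The flows of weights of the crossed products $B\rtimes\gG$, for the outer actions of $\gG$ on semi-finite factors $B$, are exactly the flows $F_u$.}

\begin{proof}
Let $\theta$ be the trace of $B$. By \eqref{vt}, the modular group of $\tilde\theta$ is trivial on $\ga(B)$, and is equal to $\Ad(u_t\hD^{-it})$ on $\hM'$, for a continuous lift $u$. So the core of $B\rtimes\gG$, realized in $(B\rtimes\gG)\otimes B(L^2(\R))$, is generated by $\ga(B)\otimes1$ and $\hM'\rtimes\R$. By outerness, the relative commutant of $\ga(B)\otimes1$ is the intersection of the core with $\ha(N)\otimes B(L^2(\R))$, which is $\ha(N)\rtimes\R$. Hence the flow of weights is $F_u$.

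Conversely, let $u$ be given, and take the action \eqref{ext} on $B=A\rtimes_\sigma\R$. It suffices to show that $\sigma^{\tilde\theta}_t=\Ad(u_t\hD^{-it})$ on $\hM'$.

By \ref{Q} and \ref{inter}, the relative commutant of $Q$ in $A\rtimes\gG$ is $1\oN\hM'$, so this algebra is invariant under $\sigma^{\tilde\psi}$. The restriction of $\tilde\psi$ to it is $\nu\circ\beta^{-1}\circ\widehat T^c$. So $\sigma_t^{\tilde\psi}=\Ad\hD^{-it}$ on $\hM'$.

Let $\chi$ be the weight on $B$ dual to $\psi$. By \eqref{ext} and \ref{grouplike}(i), $B\rtimes\gG$ is a crossed product $(A\rtimes\gG)\rtimes\R$, on which the dual actions of $\R$ and $\widehat\gG^c$ commute. Exchanging the two integrations, we see that $\tilde\chi$ is the dual weight of $\tilde\psi$. Hence $\sigma^{\tilde\chi}$ extends $\sigma^{\tilde\psi}$. Finally $(D\theta:D\chi)_t=\lambda(t)^*$ for a suitable normalization of $\theta$, so $\sigma^{\tilde\theta}_t=\Ad(\lambda(t)\on u_{-t})^*\circ\sigma_t^{\tilde\chi}$. On $\hM'$, this is $\Ad(u_t\hD^{-it})$.
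\end{proof}

Applied to $\widehat\gG^c$, this theorem also treats the case where the crossed product is semi-finite. So, by \ref{outer}, Theorems \ref{pairs} and \ref{sfpairs} decide which pairs of types, among semi-finite and $\III_\lambda$ $(0<\lambda\le1)$, occur for the inclusions of factors such that $\gG=\gG(M_0\subset M_1)$.

\subsection{Example}\label{example}
Let $N$ be a factor, with any normal semi-finite faithful weight $\nu$. Let $\gG(N)$ be Lesieur's quantum groupoid of pairs \cite{L}. Here $M=N\otimes N^o$, the maps $\alpha$ and $\beta$ are the two embeddings, and $\Gamma(\alpha(x)\beta(y))=\alpha(x)\oN\beta(y)$. It is connected.

{\it The factors on which $\gG(N)$ acts outerly are exactly those of the form $P\otimes N^o$, with $P$ a factor.}

Indeed, for any action on $B$, we have
\[1\otimes N^o\subset\ga(B)\subset B\sN M=(B\cap b(N)')\otimes N^o,\]
so $\ga(B)=P\otimes N^o$ by the splitting theorem of Ge and Kadison \cite{GK}. Conversely, $x\otimes y^o\mapsto(x\otimes1)\oN\beta(y)$ is an action on $P\otimes N^o$. It leaves $P$ invariant, and $\alpha(N)'\cap\beta(N)'=M'$, so it is minimal.

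(i) For $N=M_2(\mathbb C)$ and a non-tracial $\nu$, we get an outer action on a finite factor. So $\nu$ need not be a trace in \ref{main}(ii) and (iii).

(ii) In view of \ref{main}(i), one could hope that any factor whose invariant $\TT$ has a lift shares its flow of weights with a factor on which $\gG$ acts outerly. This is false. Let $N_1$ be of type $\III_1$, and let $N_0$ be of type $\III_0$ with $\TT(N_0)=\{0\}$. By \ref{main}(i), $\{0\}$ is the only subgroup with a lift, for $\gG(N_0)$ as well as for $\gG(N_1)$. Yet $\gG(N_0)$ acts outerly on $N_0^o$, while $\gG(N_1)$ acts outerly only on factors of type $\III_1$. So the subgroups which have a lift do not decide whether type $\III_0$ occurs. We leave open the description of the possible flows of weights without pure point spectrum.

\end{document}
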